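\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb CP}
\newcommand{\bk}{\mathbf k}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\HH}{\mathbb H}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\id}{id}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{Integral spectral invariants in the complex projective line}
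\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spectral norm on the Hamiltonian group of $\CP^n$ is bounded over every field. Kawamoto and Shelukhin proved that over the integers it is unbounded for $n\geq2$. We settle the remaining case: on $\CP^1$ the integral spectral norm is bounded by the area. The proof shows that the filtered integral Floer complex of any two transverse equators is a direct sum of elementary complexes. It follows that neither the Lagrangian spectral invariants of the equator nor the Entov--Polterovich quasimorphism of the sphere depend on the coefficients.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Spectral invariants measure the action at which a quantum homology class first appears in Floer homology. They give rise to a conjugation invariant norm $\gamma_R$ on the Hamiltonian group, one for each coefficient ring $R$. Entov and Polterovich \cite{EP03} showed that on $\CP^n$ this norm is bounded when $R$ is a field, and used the bound to construct their Calabi quasimorphism. The supremum is $\frac n{n+1}$ times the area of a line \cite{KiS}.

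Kawamoto and Shelukhin \cite{KS} discovered that $\gamma_\Z$ is unbounded on $\CP^n$ for every $n\geq2$, because quasimorphisms of different characteristics disagree. Jo and Kang \cite{JK} recently extended the unboundedness to many Fano manifolds. They suggested that $\gamma_\Z$ might be unbounded on every closed symplectic manifold, and pointed out that the case of $\CP^1$ is unknown.

The question concerns the integers that occur in filtered Floer complexes. Dickstein and Ganor \cite{DG} determined these integers for radial Hamiltonians on $\CP^n$. They grade the generators using the toric chart and record the intersections of each trajectory with the toric divisors, which makes its index and energy explicit. The coefficients left open by this analysis are then forced to be $\pm1$ by the known total homology. In this paper we use their grading and intersection counts for the equator of $\CP^1$ and for Hamiltonians without any symmetry. The differential can no longer be written down, but we show that its coefficients still become $\pm1$ after a filtered change of basis.

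\subsection{Main results}

Throughout, $S^2=\CP^1$ has area $1$, and rings are commutative, unital and nonzero. We use the following notation.

\begin{itemize}
\item \textbf{Spectral norm:} For a Hamiltonian $H$ and a nonzero class $\alpha\in QH(S^2;R)$, the spectral invariant is denoted by $c_R(\alpha;H)$. With $\bar H_t=-H_{1-t}$, the spectral norm of $\varphi\in\Ham(S^2)$ is
$$\gamma_R(\varphi)=\inf_{\varphi_H^1=\varphi}\big(c_R([S^2];H)+c_R([S^2];\bar H)\big).$$

\item \textbf{Equators:} An equator is an embedded circle bounding two disks of area $\frac12$. We give it the bounding spin structure. The Floer complex $CF(L,L')$ of two transverse equators is freely generated by $L\cap L'$ over $\Z[u^{\pm1}]$, where $u$ lowers the degree by $2$ and the action by $\frac12$. Its homology is $\Z$ in every degree \cite{Cho}. The Lagrangian spectral invariants of an equator $L$ are denoted by $\ell_R(\alpha;H)$, see \cite{LZ}.
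\end{itemize}

Our main result answers the question above.

\begin{thm}\label{thm: diameter}
For every $\varphi\in\Ham(S^2)$ we have $\gamma_\Z(\varphi)\leq1$. The same bound holds over every ring.
\end{thm}

It rests on the following description of Floer complexes.

\begin{thm}\label{thm: splitting}
Let $L,L'\subset S^2$ be transverse equators. As a graded and filtered complex of $\Z[u^{\pm1}]$-modules, $CF(L,L')$ is isomorphic to a direct sum of complexes with two generators $\xi,\eta$ and differential $d\xi=\eta$, and of two complexes with one generator and zero differential.
\end{thm}

Thus the barcode of two equators is the same over all fields, and their Floer homology in any action window is a free abelian group. For spectral invariants this gives:

\begin{thm}\label{thm: spectral}
Let $L$ be an equator and let $H$ be a Hamiltonian on $S^2$. The number $\ell(H)=\ell_R(b[L];H)$ is the same for all rings $R$ and all nonzero $b\in R$. Moreover,
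$$\ell(H)\ \leq\ c_R(b[S^2];H)\ \leq\ \tfrac12-\ell(\bar H)\ \leq\ \ell(H)+\tfrac12 .$$
\end{thm}

Dividing by the number of iterations, we obtain:

\begin{coroll}\label{coroll: qm}
The limit $\lim_{k\to\infty}\frac1k c_R([S^2];H^{\#k})$ is independent of the ring $R$. In particular, the Entov--Polterovich quasimorphisms on $\Ham(S^2)$ defined over different fields all coincide, and heaviness and superheaviness in $S^2$, in the sense of \cite{EP09}, do not depend on the coefficients.
\end{coroll}

\begin{rem}\phantom{M}
\begin{itemize}
\item Theorem~\ref{thm: diameter} disproves the conjecture suggested in \cite{JK}. Together with \cite{KS}, it shows that $\gamma_\Z$ is bounded on $\CP^n$ if and only if $n=1$.
\item For autonomous Hamiltonians, Corollary~\ref{coroll: qm} follows from the description of the quasimorphism by the median of the Reeb graph \cite{EP03}. Bounds on $\gamma_\Z$ were known for pseudo-rotations and for elements of finite order \cite{KS}.
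\item The spectral depth and the torsion depth of \cite{KS} are bounded on $S^2$, by $\frac12$ and $1$ respectively. For the second bound, combine Theorem~\ref{thm: spectral} with the estimate of the torsion depth by $\gamma_\Z$ in \cite{KS}.
\end{itemize}
\end{rem}

\subsection{A brief review of the proof of Theorem~\ref{thm: splitting}}

We choose a moment map $\mu$ with $\mu^{-1}(0)=L$, and study the Floer complexes $C(s)$ of $L'$ with all the fibers $L_s=\mu^{-1}(s)$ at once. As in \cite{DG}, we use the toric grading and weight each strip by its intersections with the toric divisor, which here consists of the two poles. This introduces a second variable $\rho$. The differential now squares to $\pm u(\rho-2+\rho^{-1})$, and $CF(L,L')$ is recovered at $s=0$, $\rho=1$.

As $s$ varies, the derivative of the action of a generator is minus its angular coordinate. Since $L'$ is embedded, different intersection points have different angles, so differences of actions are strictly monotone in $s$. We deduce that the family $C(s)$ is rigid: up to filtered isomorphism it has at most one infinitesimal deformation. This is the step that requires dimension two.

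Rigidity is used twice. Over $\F_p$, it shows that $C(0)$ splits into summands of rank two. Each $C(s)$ then has a normal form which is defined over $\Z$. The obstructions to lifting these normal forms from $\Z/p^r$ to $\Z/p^{r+1}$ fit together into a deformation of the family. Rigidity leaves a single unknown coefficient, and the total homology forces it to vanish. Hence the barcodes over $\F_p$ and $\Q$ agree.

\subsection{Discussion}

\subsubsection{Related ideas}

The normal form of a filtered complex over a field is due to Barannikov \cite{Bar}. Following it along a one-parameter family leads to the normal rulings of Chekanov and Pushkar \cite{CP}. The uniqueness of the ruling of a Legendrian unknot suggested Theorem~\ref{thm: splitting}, although it does not apply here, since $d^2\neq0$. Probing a Lagrangian by all the fibers of a fibration is the method of family Floer theory \cite{Abo}. Proposition~\ref{prop: rigidity} is a hands-on version of the microlocal Morse lemma \cite{KaSch}, as it is used in symplectic topology \cite{Gui}. That rigid objects behave alike in all characteristics is a familiar principle in the theory of quivers \cite{CB}.

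Dynamical formulas for spectral invariants on surfaces were found by Humili\`ere, Le Roux and Seyfaddini \cite{HLS} in the autonomous case, and by Connery-Grigg \cite{CG} for a variant of these invariants. Chambers and Liokumovich \cite{CL} proved a Riemannian analogue of our results, which compares sweepouts of $S^2$ of odd degree with those of degree one.

\subsubsection{The optimal constant}

The integral spectral diameter of $\Ham(S^2)$ lies in $[\frac12,1]$, by Theorem~\ref{thm: diameter} and \cite{KiS}. We do not determine it. It would equal $\frac12$ if the Hamiltonian invariants $c_R([S^2];H)$ were exactly independent of $R$. Theorem~\ref{thm: spectral} gives this only up to an error of $\frac12$.

\paragraph*{Organization of the paper.} Section~\ref{s: family} constructs the family $C(s)$, and Section~\ref{s: rigidity} proves that it is rigid. Section~\ref{s: normal forms} finds normal forms over $\F_p$. Section~\ref{s: lifting} lifts them and proves Theorem~\ref{thm: splitting}. Theorems~\ref{thm: diameter} and~\ref{thm: spectral} are deduced in Section~\ref{s: spectral}.

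\section{Floer complexes along the moment map}\label{s: family}

\subsection{Basic definitions and conventions}

Let $L,L'$ be transverse equators. They intersect, so we can choose points $N,S$ that are separated by each of the two curves. Put $I=(-\frac12,\frac12)$. There are coordinates $(q,\mu)\in\R/\Z\times I$ on $S^2\setminus\{N,S\}$ in which
$$\omega=d\mu\wedge dq,\qquad L=\{\mu=0\},\qquad \mu\to\tfrac12\ \text{ at }N.$$
Write $L_s=\{\mu=s\}$. The curve $L'$ winds once around this cylinder and bisects the area. Hence $\mu\,dq|_{L'}=df$ for some function $f$ on $L'$.

Let $\widetilde L'\subset\R\times I$ be the preimage of $L'$, and let $\rho$ be the deck transformation $q\mapsto q+1$. The \textbf{action} of a point $\xi\in\widetilde L'$ at height $s$ is
$$a(\xi)=f(\xi)-s\,q(\xi).$$
Then $a(\rho\xi)=a(\xi)-s$. If $\xi$ moves along $\widetilde L'$ with its height $s$ as the parameter, then
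\begin{equation}\label{eq: slope}
\frac{d}{ds}\,a(\xi)=-q(\xi).
\end{equation}

Both $L_s$ and $L'$ have Maslov class zero in the trivialization given by $(q,\mu)$. Their transverse intersection points therefore have integer degrees, denoted by $m$. For a regular value $s$ of $\mu|_{L'}$, let $C(s)$ be the free abelian group on the \textbf{generators} $u^j\xi$, where $j\in\Z$ and $\xi\in\widetilde L'$ has height $s$. We set
$$\deg(u^j\xi)=m(\xi)-2j,\qquad a(u^j\xi)=a(\xi)-\tfrac j2,\qquad q(u^j\xi)=q(\xi).$$
This is a free $\Z[\rho^{\pm1},u^{\pm1}]$-module, whose rank is the number of points of $L_s\cap L'$. For a ring $R$, put
$$\Lambda_s^R=\begin{cases}R((\rho)),&s>0,\\ R[\rho^{\pm1}],&s=0,\\ R((\rho^{-1})),&s<0,\end{cases}
\qquad\qquad C(s;R)=C(s)\otimes_{\Z[\rho^{\pm1}]}\Lambda_s^R .$$
All maps below are linear over $\Lambda_s^R[u^{\pm1}]$. A map \emph{of degree $i$} is one that lowers degrees by $i$.

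\subsection{The differential}

Let $v$ be a holomorphic strip from $x$ to $y$ with boundary on $L_s$ and $L'$. Our convention is that its oriented boundary runs along $L'$ from $y$ to $x$. Lift this arc to $\widetilde L'$, with endpoints $\xi$ over $x$ and $\eta$ over $y$. Let $n_N,n_S$ be the intersection numbers of $v$ with the poles. The index formula in the toric trivialization, and Stokes' theorem for the primitive $(\mu-s)\,dq$, give
\begin{align*}
\ind v&=m(\xi)-m(\eta)+2(n_N+n_S),\\
\area v&=a(\xi)-a(\eta)+(\tfrac12-s)n_N+(\tfrac12+s)n_S .
\end{align*}
We define $d$ by letting each strip of index one contribute $\pm u^{n_N+n_S}\rho^{\,n_S-n_N}\eta$ to $d\xi$, with its usual sign. Thus $d$ has degree one, and each term lowers the action by the area of its strip. This is the Floer differential for the universal local system on $L_s$ and the trivial local system on $L'$. We use the following standard facts.

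\begin{enumerate}
\item[(F1)] The strips of index one are the immersed bigons with convex corners, and their signs are combinatorial; see \cite[Section 13b]{Sei} and \cite{dSRS}. There are finitely many of them. In particular, the matrix of $d$ is constant on every interval of regular values.
\item[(F2)] The square of $d$ is the difference of the counts of Maslov two disks on the two curves \cite{Oh,Cho,She}. The disks on $L_s$ have weights $u\rho^{-1}$ and $u\rho$, and both disks on $L'$ have weight $u$. Hence
$$d^2=W,\qquad\text{where }\ W=\pm u\,(\rho-2+\rho^{-1})=\pm u\rho^{-1}(\rho-1)^2 .$$
\item[(F3)] Setting $\rho=1$ in $C(0)$ gives $CF(L,L')$.
\item[(F4)] Suppose that $s\neq0$ and that $L'$ is moved by a Hamiltonian isotopy of the cylinder, with both endpoints transverse to $L_s$. Then there are continuation maps over $\Lambda^\Z_s$ in both directions. They commute with $d$, and their compositions are homotopic to the identity. The maps and the homotopies raise the action by an amount that tends to zero with the $C^0$-norm of the Hamiltonian.
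\end{enumerate}

The usual proof of (F4) applies because every nonconstant holomorphic disk has Maslov index at least two. Identity (F2) does not involve the area form, so it can be checked with a form for which both curves are monotone.

\subsection{Strands and gauge transformations}

A \textbf{strand} $e$ is an elementary endomorphism of $C(s)$: it sends a generator $\xi$ to a generator $\eta$, and it kills the generators over the other points of $L_s\cap L'$. Every endomorphism of $C(s;R)$ of a given degree is a combination of strands, possibly an infinite one if $s\neq0$. For $z\in L_s\cap L'$, let $e_z$ be the strand that projects onto the generators over $z$. The \textbf{shift} of $e$ is
$$g_e(s)=a(\eta)-a(\xi).$$
We follow a strand as $s$ varies, over the open interval on which both of its points persist.

\begin{lemma}\label{lemma: monotone}
The function $g_e$ has nowhere vanishing derivative, unless $e=u^je_z$ for some $j$ and $z$.
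\end{lemma}
\begin{proof}
By~\eqref{eq: slope}, $g_e'=q(\xi)-q(\eta)$. Two points of the embedded curve $\widetilde L'$ with the same height and the same $q$ coincide.
\end{proof}

An endomorphism is \textbf{negative at $s$} if all of its strands have negative shift at $s$. It is then negative at all nearby heights. The differential $d$ is negative. A \textbf{gauge transformation at $s$} is an endomorphism of $C(s;R)$ of degree zero of the form
$$\sum_z c_ze_z+(\text{negative at }s),\qquad c_z\in R^\times .$$
These form a group $G_s(R)$, since the geometric series for the inverse converges if $s\neq0$ and terminates if $s=0$.

We assume the following genericity conditions.
\begin{enumerate}
\item[(G1)] The function $\mu|_{L'}$ is Morse, and its critical values are distinct and irrational. We call them \textbf{tangencies}.
\item[(G2)] If $s$ is $0$ or a tangency, then generators over distinct points of $L_s\cap L'$ have distinct actions.
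\item[(G3)] For every $s\neq0$, at most one pair of distinct points of $L_s\cap L'$ carries two generators with the same degree and the same action.
\end{enumerate}
These are countably many generic conditions on $L'$. Indeed, a Hamiltonian that is locally constant near finitely many points of $L'$ changes the values of $f$ there by independent constants, and by Lemma~\ref{lemma: monotone} the actions cross transversely. A small Hamiltonian perturbation of $L'$ does not change the matrix of $d$ at $s=0$, and in each degree it only refines the order of the actions. It therefore suffices to prove Theorem~\ref{thm: splitting} under (G1)--(G3).

We call $s$ a \textbf{crossing} if a pair as in (G3) occurs at $s$. We call $s$ \textbf{ordinary} if it is neither $0$, nor a tangency, nor a crossing. By Lemma~\ref{lemma: monotone}, crossings can accumulate only at $0$.

\subsection{Passing a tangency}

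Let $s_0$ be a tangency and let $U$ be a small interval around it. Over one component $U_+$ of $U\setminus\{s_0\}$ there are two additional intersection points $x,y$, joined by a small bigon from $x$ to $y$. Let $\xi,\eta$ be lifts of $x,y$ that merge at $s_0$. Let $P$ be the module they generate, with
$$d\xi=\eta,\qquad d\eta=W\xi .$$
We define $C(s_0)$ to be the complex over the other component of $U\setminus\{s_0\}$, with the actions of its generators continued over $U$.

\begin{lemma}\label{lemma: tangency}
If $U$ is small enough, there are $\hbar>0$ and an isomorphism
$$\Phi\colon C(s;\Z)\to C(s_0;\Z)\oplus P,\qquad s\in U_+,$$
which commutes with $d$ and does not depend on $s$. It has the form $\sum_z\pm e_z$ plus strands whose shifts are at most $-\hbar$ on $U_+$.
\end{lemma}

\begin{proof}
In this proof we replace all actions by their limits at $s_0$. By (G2), we can choose $\hbar$ so that every strip other than the small bigon has area greater than $2\hbar$, and every strand of degree zero of $C(s_0)$ other than the $e_z$ has $|g_e|>2\hbar$.

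The coefficient $\pi=\langle d\xi,\eta\rangle$ equals $\pm1$ plus terms of negative shift, so it is invertible in $\Lambda_{s_0}^\Z$. The elements $\xi$ and $d\xi$ span a copy of $P$. It has a complement $C'$ with the following basis: the elements
$$\zeta-\langle d\zeta,\eta\rangle\,\pi^{-1}\xi$$
for the remaining generators $\zeta$ with the parity of $\xi$, and the remaining generators of the other parity. Here the coefficients are taken in $\Lambda_{s_0}^\Z[u^{\pm1}]$. In other words, $C'$ is cut out by $\langle d\,\cdot\,,\eta\rangle=0$ in the first parity and by $\langle\,\cdot\,,\eta\rangle=0$ in the second. Since $d^2=W$, it is preserved by $d$. This change of basis has the required form.

The configurations on the two sides of $s_0$ are diffeomorphic to those formed by $L_{s_0}$ and two arbitrarily small Hamiltonian perturbations of $L'$. By (F1) and (F4), we obtain maps $F\colon C'\to C(s_0;\Z)$ and $F'\colon C(s_0;\Z)\to C'$ that commute with $d$ and satisfy
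$$F'F=\id+dh+hd,$$
where $F,F',h$ raise the action by less than $\hbar$. By the choice of $\hbar$, the maps $F$ and $F'$ equal $\sum c_ze_z$ and $\sum c_z'e_z$ up to strands of shift less than $-2\hbar$. Moreover, $dh+hd$ is negative. Hence $c_zc_z'=1$, so $c_z=\pm1$ and $F$ is an isomorphism. After shrinking $U$, all the strands with shift less than $-2\hbar$ at $s_0$ have shift at most $-\hbar$ on $U_+$.
\end{proof}

We use $\Phi$ as an identification from now on. A gauge transformation at $s_0$ is one of $C(s_0;R)$, and it acts over $U_+$ as the identity on $P$.

\section{Rigidity}\label{s: rigidity}

\subsection{Sheaves of endomorphisms}

Fix a field $\bk$. For an endomorphism $\psi$ of degree $i$, put $\partial\psi=d\psi-(-1)^i\psi d$. Since $d^2$ is central, $\partial^2=0$. For an interval $Y\subset I$, let $\bk_Y$ be the constant sheaf on $Y$, extended by zero.

Given $c'<c\leq0$, we define a complex of sheaves $\cE[c',c)$ on $I$, in degrees $-1,0,1,2$. Over an interval of regular values, its term of degree $i$ is
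$$\bigoplus_{\deg e=i}\bk_{\{c'\leq g_e<c\}} ,$$
and its differential is $\partial$. Thus its stalk at $s$ consists of the endomorphisms of $C(s;\bk)$ with all shifts less than $c$, modulo those with all shifts less than $c'$. Near a tangency we use the same formula for $C(s_0)\oplus P$, where the strands involving $x$ or $y$ are defined only over $U_+$. The pieces are glued by conjugation with $\Phi$. All these sheaves are supported in the compact interval $\mu(L')$.

At the tangencies, only finitely many strands of these degrees have limiting shift in a given bounded interval. We call $K>0$ \textbf{admissible} if $-K$ is not such a limiting shift, and every strand of these degrees has shift greater than $-K$ at $s=0$. There are arbitrarily large admissible $K$. Put $\cE_K=\cE[-K,0)$.

We also need the complex $\cE_K^+$ obtained by adding, in degree zero, the locally constant combinations $\sum c_ze_z$. At a tangency we require $c_x=c_y$, which is compatible with the differential since $\partial(e_x+e_y)=0$. There is an exact sequence
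\begin{equation}\label{eq: extension}
0\longrightarrow\cE_K\longrightarrow\cE_K^+\longrightarrow\mu_*\bk_{L'}\longrightarrow0 .
\end{equation}

\subsection{The vanishing result}

\begin{prop}\label{prop: rigidity}
Let $K$ be admissible. Then the cohomology sheaf $\cH^1(\cE_K)$ has no nonzero global sections, and the space of global sections of $\cH^1(\cE_K^+)$ has dimension at most one.
\end{prop}

\begin{proof}
Since $I$ has cohomological dimension one, the hypercohomology $\HH^1$ of a complex surjects onto the global sections of its $\cH^1$. Also, $H^1(I;\mu_*\bk_{L'})=H^1(L';\bk)=\bk$. By~\eqref{eq: extension}, it suffices to prove that $\HH^1(\cE_K)=0$.

Cut $[-K,0)$ into finitely many intervals $[c',c)$ of length less than a small $\delta>0$. Choose the interior division points to be different from all the limiting shifts at tangencies. This filters $\cE_K$, so it suffices to prove that $\HH^1(\cB)=0$ for each $\cB=\cE[c',c)$. We take $\delta$ so small that the following hold.
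\begin{itemize}
\item Conjugation by $\Phi$ acts on the strands in $\cB$ by signs. This is possible by Lemma~\ref{lemma: tangency}.
\item The differential of $\cB$ vanishes outside the intervals $U_+$, and over $U_+$ it is induced by the single term $\xi\mapsto\eta$ of $d$. This is possible because all other terms of $d$ lower the action by an amount bounded away from zero.
\item If a strand ends at a tangency with limiting shift in $[-K,0]$, then its shift is either constant or varies by more than $\delta$ over $U_+$.
\end{itemize}
By the first condition,
$$\cB^i=\bigoplus_{\deg e=i}\bk_{Y_e},\qquad Y_e=\{c'\leq g_e<c\}.$$
Cohomology commutes with these sums, since the supports lie in a compact set.

The strand $u^je_z$ has degree $2j$ and shift $-j/2$, so it does not contribute to $\cB^i$ for $i\leq1$. For all other strands $g_e$ is strictly monotone, by Lemma~\ref{lemma: monotone}, so $Y_e$ is an interval. Its end at which $g_e$ is larger is always open, because there either $g_e$ reaches $c$ or the strand ends. Hence $H^0(\cB^i)=0$ for $i\leq1$. It follows that $\HH^1(\cB)$ is a subquotient of the middle homology of
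\begin{equation}\label{eq: three terms}
H^1(\cB^{-1})\longrightarrow H^1(\cB^0)\longrightarrow H^1(\cB^1).
\end{equation}

The group $H^1(\bk_{Y_e})$ is $\bk$ if $Y_e$ is a nonempty open interval, and it vanishes if $Y_e$ is half-open. The first case occurs exactly when $e$ ends at a tangency $s_0$, its limiting shift lies between $c'$ and $c$, and $g_e$ increases away from $s_0$. In this case $Y_e\subset U_+$.

Group together the strands ending at $s_0$ that become equal when $\xi$ and $\eta$ merge. Let $P_0$ be the contractible complex $\xi\mapsto\eta$. Under the differential of $\cB$, each group is a copy of $\Hom(P_0,\zeta)$, $\Hom(\zeta,P_0)$ or $\Hom(P_0,u^j\rho^kP_0)$, where $\zeta$ is a generator of $C(s_0)$. So each group is an acyclic complex.

The members of a group have the same limiting shift and the same limiting derivative. This derivative is nonzero, except for the groups $\Hom(P_0,u^jP_0)$. The only members of degree zero of the exceptional groups are $e_x$ and $e_y$, and they do not contribute to $\cB$. For every other group, the limiting shift differs from $c$ and $c'$; for $c=0$ this follows from (G1) and (G2). Hence either all of its members contribute to~\eqref{eq: three terms}, in the degrees that occur there, or none does.

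When they contribute, the maps between them are induced by inclusions of open intervals, which give isomorphisms on $H^1$. Therefore~\eqref{eq: three terms} is exact in the middle, as required.
\end{proof}

\section{Normal forms over a prime field}\label{s: normal forms}

Fix a prime $p$ and let $\bk=\F_p$. By a \emph{differential} we mean an endomorphism of degree one whose square is $W$. It is determined by its component $D$ from degree $1$ to degree $0$, since the other component is $WD^{-1}$.

\subsection{The monotone fiber}

\begin{prop}\label{prop: monotone fiber}
There is an element of $G_0(\bk)$ that conjugates $d$ to a direct sum of blocks of rank two. Each block has the form
$$D\xi=(\rho-1)^\nu\eta,\qquad \nu\in\{0,1,2\},$$
for generators $\xi,\eta$ of degrees $1$ and $0$. Exactly one block has $\nu=1$.
\end{prop}

\begin{proof}
Let $E$ be the complex of endomorphisms of $C(0;\bk)$ that are negative at $0$. It is a complex of $\bk[\rho^{\pm1}]$-modules. In degrees $-1,\dots,2$ it is the stalk of $\cE_K$ at $0$, for any admissible $K$.

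We first show that $H^1(E)$ is torsion free. Let $\theta\in E^1$ be a cocycle, and suppose that $h\theta=\partial\psi$ with $\psi\in E^0$ and $0\neq h\in\bk[\rho^{\pm1}]$. The cocycle $\theta$ defines a section of $\cH^1(\cE_K)$ near $0$. Write $h=\rho^jh_+$, where $h_+$ is a polynomial with nonzero constant term. For small $s>0$, the endomorphism $\rho^{-j}\psi$ is negative at $s$, and hence so is $h_+^{-1}\rho^{-j}\psi$. The latter is a primitive of $\theta$, so our section vanishes at $s$. The same argument with $\rho^{-1}$ applies for small $s<0$. Thus the section extends by zero to $I$. By Proposition~\ref{prop: rigidity}, it vanishes, so $[\theta]=0$.

By (G2), the points of $L\cap L'$ of each parity are totally ordered by action, and $E^0$ consists of the strictly triangular matrices. Over the field $\bk(\rho)$ the matrix $D$ is invertible. By the Bruhat decomposition, triangular changes of basis over $\bk(\rho)$ turn it into a permutation matrix. This divides $L\cap L'$ into pairs $\{x_i,y_i\}$. Put $\epsilon_i=e_{x_i}+e_{y_i}$. The projection to the $i$-th block commutes with $d$ and differs from $\epsilon_i$ by an element of $E^0\otimes\bk(\rho)$. Hence $[\partial\epsilon_i]\in H^1(E)$ is a torsion class, so it is zero.

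Let $A$ be the algebra of triangular endomorphisms of $C(0;\bk)$ of degree zero that commute with $d$. We have shown that each $\epsilon_i$ is the diagonal part of an element of $A$. Taking diagonal parts is a homomorphism with nilpotent kernel. So the $\epsilon_i$ lift to orthogonal idempotents $\tilde\epsilon_i\in A$ with sum $\id$. The element $\sum_i\epsilon_i\tilde\epsilon_i$ lies in $G_0(\bk)$ and conjugates each $\tilde\epsilon_i$ to $\epsilon_i$. It therefore conjugates $d$ to a sum of blocks of rank two.

In each block, the entry of $D$ divides $(\rho-1)^2$ in $\bk[\rho^{\pm1}]$. A constant factor can be removed by a gauge transformation, and a power of $\rho$ by the choice of $\eta$. At $\rho=1$ the blocks with $\nu\neq1$ are contractible, and those with $\nu=1$ have zero differential. By (F3), exactly one block has $\nu=1$.
\end{proof}

\subsection{The other fibers}

For $s\neq0$, a \textbf{permutation differential} is one whose component $D$ maps the generators of degree $1$ bijectively onto the generators of degree $0$.

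\begin{lemma}\label{lemma: Bruhat}
Let $s$ be ordinary or a tangency.
\begin{enumerate}
\item Every differential on $C(s;\bk)$ is conjugate under $G_s(\bk)$ to a unique permutation differential.
\item Every element of $G_s(\Z/p^r)$ that commutes with a permutation differential lifts to an element of $G_s(\Z/p^{r+1})$ that commutes with it.
\end{enumerate}
\end{lemma}

\begin{proof}
In each degree the generators have distinct actions, and $\rho$ changes the action by $-s\neq0$. Hence $G_s(\bk)$ is the product of two Iwahori subgroups, one for each parity, acting on the invertible matrix $D$ from the two sides. So (i) is the Iwahori--Bruhat decomposition \cite{IM}, which states that the affine permutation matrices form a set of representatives for these double cosets.

For (ii), such an element is a pair $(g_1,g_0)$ with $g_0=Dg_1D^{-1}$. Conjugation by $D$ permutes the strands. We may thus lift $g_1$ coefficient by coefficient, lifting zero to zero, and define $g_0$ by the same formula.
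\end{proof}

\begin{defin}
A \textbf{model} at $s\in I$ is a differential $M$ on $C(s;\Z)$ that is negative at $s$ and has the following property: at every ordinary $t$ close to $s$, it is conjugate under $G_t(\Z)$ to a permutation differential. If $s$ is a tangency and $t\in U_+$, the property refers to $M\oplus P$.
\end{defin}

\begin{prop}\label{prop: models}
For every $s\in I$ there is a model $M_s$ whose reduction modulo $p$ is conjugate to $d$ under $G_s(\bk)$.
\end{prop}

\begin{proof}
Note first that for $t\neq0$, each power of $\rho-1$ is a power of $\rho$ times a power series with constant term $\pm1$, in $\rho$ if $t>0$ and in $\rho^{-1}$ if $t<0$. Such a series can be absorbed into $G_t(\Z)$.

For $s=0$, let $M_0$ be the sum of the blocks of Proposition~\ref{prop: monotone fiber}, considered over $\Z$. If $s$ is ordinary or a tangency, let $M_s$ be the permutation differential of Lemma~\ref{lemma: Bruhat}. By the preceding remark, these have the required property at nearby ordinary points.

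Now let $s$ be a crossing. We may assume that the two generators with equal action have degree $1$, since the other case is symmetric. Let $e,e'$ be the two strands between them. By Lemma~\ref{lemma: monotone}, we can name them so that $e$ is negative just to the left of $s$, and $e'$ is negative just to the right. By (G3), for $t$ slightly smaller than $s$, every element of $G_t(\bk)$ has the form $(1+ce)g$ with $c\in\bk$ and $g\in G_s(\bk)$. Applying Lemma~\ref{lemma: Bruhat} at $t$, we can use $G_s(\bk)$ to bring $D$ to the form
$$D_0(1+ce),$$
where $D_0$ is a permutation. After rescaling the generators, $c$ is $0$ or $1$. Let $M_s$ be given by this formula over $\Z$.

To the left of $s$ it is conjugate to $D_0$. To the right of $s$, only the case $c=1$ needs an argument. By (G3), one of the strands $D_0eD_0^{-1}$ and $D_0e'D_0^{-1}$ is negative at $s$. If the first is negative, then
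$$D_0(1+e)=(1+D_0eD_0^{-1})\,D_0$$
is conjugate to $D_0$. If the second is negative, we use the identity $1+e=(1+e')\,n\,(1+e')$, where $n$ is a signed transposition. It gives
$$D_0(1+e)=(1+D_0e'D_0^{-1})\,D_0n\,(1+e'),$$
which is conjugate to a permutation to the right of $s$.

In all cases, the nonzero entries of both components of $M_s$ are, up to sign, monomials times powers of $\rho-1$. Their extreme coefficients survive modulo $p$. The reduction of $M_s$ is negative at $s$, since it is conjugate to $d$. Hence $M_s$ is negative at $s$.
\end{proof}

\section{Lifting the normal forms}\label{s: lifting}

\subsection{Reduction modulo powers of a prime}

We keep the prime $p$ and the models $M_s$ of Proposition~\ref{prop: models}.

\begin{prop}\label{prop: lifting}
For every $r\geq1$ and every $s\in I$, the differentials $d$ and $M_s$ are conjugate under $G_s(\Z/p^r)$.
\end{prop}

\begin{proof}
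The case $r=1$ is Proposition~\ref{prop: models}. Assume the statement for $r$. For each $s$, choose $g_s\in G_s(\Z/p^{r+1})$ whose reduction modulo $p^r$ conjugates $d$ to $M_s$. Then
$$d-g_s^{-1}M_s\,g_s=p^r\theta_s \pmod{p^{r+1}},$$
where $\theta_s$ is an endomorphism of degree one over $\bk$, negative at $s$. Since both differentials square to $W$, we have $\partial\theta_s=0$. Thus, for every admissible $K$, the cocycle $\theta_s$ defines a section of $\cH^1(\cE_K^+)$ near $s$.

Call an endomorphism \emph{filtered at $s$} if it has the form $\sum c_ze_z+(\text{negative at }s)$, with arbitrary $c_z\in\bk$. Multiplying $g_s$ by the elements $1+p^r\psi$, with $\psi$ filtered, changes $\theta_s$ by the coboundaries $\pm\partial\psi$. So we have to show that $\theta_s$ is such a coboundary.

\medskip\noindent\textbf{Step 1: The local sections glue.}
Let $t$ be an ordinary point close to both $s$ and $s'$. At $t$, the models $M_s$ and $M_{s'}$ are conjugate over $\Z$ to permutation differentials. By Lemma~\ref{lemma: Bruhat}(i), applied modulo $p$, these are the same permutation differential $M$. Composing $g_s$ and $g_{s'}$ with these conjugations does not change $\theta_s$ and $\theta_{s'}$. It gives two elements of $G_t(\Z/p^{r+1})$ that conjugate $d$ to $M$ modulo $p^r$.

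Modulo $p^r$ they differ by an automorphism of $M$, which lifts by Lemma~\ref{lemma: Bruhat}(ii). After correcting one of them by this lift, which again does not change its cocycle, they differ by an element $1+p^r\psi$ with $\psi$ filtered at $t$. Hence the two sections have the same germ at $t$.

Now fix $s\in I$. By compactness, we can cut an interval containing $\mu(L')$ at finitely many ordinary points so that one of the local sections is defined on each closed piece. We can arrange that $\theta_0$ is used on the piece containing $0$, and $\theta_s$ on the piece containing $s$. The local sections glue to a global section $\Theta$ of $\cH^1(\cE_K^+)$.

\medskip\noindent\textbf{Step 2: The space of sections.}
Identify $C(0;\bk)$ with the reduction of $M_0$ by means of $g_0$. Let $x$ be the point of odd degree in the block with $\nu=1$. Both entries of this block are divisible by $\rho-1$. Hence
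$$\sigma=\frac{\partial e_x}{\rho-1}$$
is a cocycle with Laurent polynomial entries, negative at $0$. At $\rho=1$ it induces a nonzero map on homology, so its germ at $0$ is nonzero in $\cH^1(\cE_K^+)$.

For small $t\neq0$, the expansion of $(\rho-1)^{-1}e_x$ over $\Lambda_t^{\bk}$ is filtered at $t$, so the germ of $\sigma$ at $t$ vanishes. Thus $\sigma$ defines a nonzero global section supported at $0$. By Proposition~\ref{prop: rigidity}, $\Theta=\lambda\sigma$ for some $\lambda\in\bk$.

\medskip\noindent\textbf{Step 3: The coefficient vanishes.}
Since $K$ is admissible, the stalk at $0$ is not affected by the truncation at $-K$. So $d$ is conjugate to $M_0+p^r\lambda\sigma$ under $G_0(\Z/p^{r+1})$. Set $\rho=1$. All blocks but one become contractible, and both entries of the remaining block become $\pm p^r\lambda$. By (F3), the homology is $\Z/p^{r+1}$ in every degree. Hence $\lambda=0$ and $\Theta=0$.

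For $s=0$ this proves that $\theta_s$ is a coboundary. For $s\neq0$, it proves that $\theta_s$ is a coboundary up to terms of shift less than $-K$, for arbitrarily large $K$. The coboundaries form a submodule of a finitely generated module over $\bk[[\rho]]$ or $\bk[[\rho^{-1}]]$, and such a submodule is closed. Therefore $\theta_s$ is a coboundary, which completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: splitting}}

Write $C=CF(L,L')$. For a degree $i$ and real numbers $\alpha,\beta$, consider the finite integer matrix of the map
$$d\colon\ C_i^{\leq\beta}\longrightarrow C_{i-1}/C_{i-1}^{<\alpha},$$
where the superscripts refer to the action. We call it a \emph{window}. Filtered changes of basis multiply a window on both sides by invertible matrices.

Apply Proposition~\ref{prop: lifting} at $s=0$ and set $\rho=1$. It shows that modulo $p^r$ each window is equivalent to the corresponding window of $M_0|_{\rho=1}$. The latter has entries $0,\pm1$, with at most one nonzero entry in each row and each column, and it does not depend on $r$. Since this holds for all $r$, the nonzero elementary divisors of each window are prime to $p$. Since $p$ is arbitrary, they are all equal to $1$.

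Suppose that $d\neq0$. Choose a nonzero matrix entry, from a generator $\xi$ to a generator $\eta$, for which $a(\xi)-a(\eta)$ is minimal. By (G2), it is the only nonzero entry of the window with $\beta=a(\xi)$ and $\alpha=a(\eta)$. Hence it equals $\pm1$.

As in the proof of Lemma~\ref{lemma: tangency}, the elements $\xi$ and $d\xi$ span a direct summand of $C$. By minimality, the change of basis that splits it off is filtered, and so is its inverse. The nonzero elementary divisors of the windows of the complementary summand again equal $1$. So we can repeat the argument until the differential vanishes. Since the homology is $\Z$ in every degree, exactly two generators remain. \qed

\section{Spectral invariants}\label{s: spectral}

We recall the properties of spectral invariants that we need. The first three hold over any ring; see \cite{LZ}, and \cite{Zap} for the orientations. For the fourth, see \cite{EP03,KS}. We grade so that $[S^2]$, $[L]$ and the point class $\pt\in QH(S^2;R)$ have degrees $2$, $1$ and $0$.

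\begin{enumerate}
\item[(S1)] The invariants $c_R$ and $\ell_R$ are continuous in the $C^0$-norm of $H$. If $\varphi_H^1(L)$ is transverse to $L$, then $\ell_R(\alpha;H)$ is the smallest action at which $\alpha$ is represented in the Floer complex of $L$ and $H$. Up to shifts of degree and action, this complex is the Floer complex of the two equators $L$ and $\varphi_H^1(L)$, tensored with $R$.
\item[(S2)] We have $\ell_R(u\alpha;H)=\ell_R(\alpha;H)-\frac12$ and $\ell_R([L];H)+\ell_R([L];\bar H)\geq0$.
\item[(S3)] The Lagrangian quantum homology $QH(L;R)$ is a unital module over $QH(S^2;R)$, in which $\pt*\pt=u^2[S^2]$. Moreover, $\ell_R(\alpha\bullet[L];H)\leq c_R(\alpha;H)$.
\item[(S4)] For nondegenerate $H$, the complex $CF_{2-*}(\bar H;\Z)$ is the dual of $CF_*(H;\Z)$, with opposite actions. Under this duality, $[S^2]$ and $\pt$ pair to $\pm1$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm: spectral}]
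By (S1), we may assume that $H$ is nondegenerate and that $\varphi_H^1(L)$ is transverse to $L$.

By Theorem~\ref{thm: splitting}, in the degree of $[L]$ the Floer complex has exactly one generator $\zeta$ that belongs to a summand with zero differential. It represents $\pm[L]$. The other summands are contractible, so every cycle over $R$ representing $b[L]$ has component $\pm b\zeta$. Hence $\ell_R(b[L];H)$ is the action of $\zeta$, for all $R$ and all $b\neq0$. We denote this number by $\ell(H)$.

The first inequality of the theorem is (S3) for $\alpha=b[S^2]$, and the third is (S2). An integral representative of $[S^2]$ gives a representative of $b[S^2]$ over $R$, so
$$c_R(b[S^2];H)\leq c_\Z([S^2];H).$$
It remains to show that $c_\Z([S^2];H)\leq\frac12-\ell(\bar H)$.

Let $\lambda<c_\Z([S^2];H)$ be a number outside the action spectrum. Let $Q$ be the quotient of $CF(H;\Z)$ by the subcomplex of action less than $\lambda$. The image of $[S^2]$ in the finitely generated abelian group $H_2(Q)$ is nonzero. Hence there is a homomorphism $H_2(Q)\to\Z/k$, for some $k\geq2$, that does not vanish on this image. By the universal coefficient theorem, it is represented by a cocycle in $\Hom(Q_2,\Z/k)$.

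By (S4), this cocycle is a cycle of degree zero in $CF(\bar H;\Z/k)$, with action less than $-\lambda$, that pairs nontrivially with $[S^2]$. So it represents $b\cdot\pt$ for some nonzero $b\in\Z/k$, and
$$c_{\Z/k}(b\cdot\pt;\bar H)<-\lambda .$$
For degree reasons, $\pt\bullet[L]=\varepsilon u[L]$ with $\varepsilon\in\Z$, and the relation $\pt*\pt=u^2[S^2]$ gives $\varepsilon=\pm1$. By (S2), (S3) and the first part of the proof,
$$\ell(\bar H)-\tfrac12=\ell_{\Z/k}(\varepsilon b\,u[L];\bar H)\leq c_{\Z/k}(b\cdot\pt;\bar H)<-\lambda .$$
Letting $\lambda$ tend to $c_\Z([S^2];H)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: diameter}]
Let $H$ generate $\varphi$. By Theorem~\ref{thm: spectral}, applied to $H$ and to $\bar H$, and by (S2),
$$\gamma_R(\varphi)\leq c_R([S^2];H)+c_R([S^2];\bar H)\leq1-\ell(\bar H)-\ell(H)\leq1 .\qedhere$$
\end{proof}

\end{document}
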